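\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cov}{cov}
\numberwithin{equation}{section}

\title{Shortest paths in a random cell splitting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The network of cracks generated by random recursive cell splitting on the sphere, or on any closed Riemannian surface, is studied as a metric space. It is shown to converge to the underlying surface without any stretch factor. The detour made by a shortest path at time $t$ has the exact order $(\log t)^{-3/2}$, regardless of the curvature. For isotropic STIT tessellations of the plane, and for a large class of anisotropic ones, the time constant equals $1$ and the detour over a distance $R$ has the exact order $R(\log R)^{-3/2}$. The proofs combine martingale methods and integral geometry with a multi-scale analysis of Lipschitz graphs.
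\end{abstract}

\maketitle

\section{Introduction}

Think of a glazed ball whose glaze is slowly cracking. Each new crack runs straight across one of the existing fragments and stops at the older cracks that bound it. An ant, which can only walk inside the cracks, wants to get from one place to another. Every crack it follows ends in a T-junction, where it has to turn, and as time passes the cracks become ever shorter. How much longer than the direct way is its walk?

The mathematical model for such a pattern is the splitting tessellation process of Deu{\ss}, H\"orrmann and Th\"ale \cite{DHT}. Each cell waits for an exponential time, with a rate proportional to its perimeter, and is then divided along a random geodesic. This is the spherical version of the STIT tessellations of Nagel and Wei{\ss} \cite{NW}. In \cite{DHT} it was proposed as a first step towards models for cracks on surfaces, and as a means to see how curvature affects them. Mean values, second-order characteristics and the distributions of single cells and segments are by now well understood, see \cite{DHT,HT19,HT26} for the sphere and \cite{NNTW,NW,ST} for Euclidean spaces. These results do not say what geometry the cracks carry as a whole. As far as we know, this question has been open even in the plane.

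Shortest paths have been studied for several other random networks. In the plane one expects the distance within a stationary network to be asymptotically a multiple of the Euclidean distance, see \cite{HNGS}. The factor is called the time constant, and its value is rarely known. For the Poisson--Delaunay triangulation it is strictly larger than $1$, see \cite{CD}. For a Poisson line tessellation it equals $1$, and Aldous and Kendall \cite{AK} showed that the mean detour over a distance $R$ is only $O(\log R)$. A STIT tessellation has features of both models. It shares its typical cell with a Poisson line tessellation \cite{ST}. On the other hand, its segments are bounded and have finite mean length, and it is mixing \cite{LR}.

\medbreak

We prove that splitting tessellations have no stretch factor at all. On the sphere, and in fact on every closed Riemannian surface, the network of cracks converges as a metric space to the surface itself. The convergence is extremely slow, and we determine its exact order: at time $t$, the detour between two fixed points in general position is almost surely, for all large $t$, between two constant multiples of
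$$
(\log t)^{-3/2}\,.
$$
The exponent does not depend on the surface. For planar STIT tessellations we obtain the time constant $1$ and a detour of order $R(\log R)^{-3/2}$. Thus two tessellations with the same typical cell can have entirely different shortest paths.

The following rough calculation may serve as a guide to the proofs. Segments born at time $s$ have a length of about $1/s$, so that about $K=\log t$ different scales are present at time $t$. Start with the direct route. At each scale, tilt the route by an angle $\vartheta$ in order to pick up, on every stretch of length $K/s$, one segment that makes an angle of at most $\varepsilon$ with it. Such a segment is available if $\varepsilon\vartheta K^2\geq 1$. After $K$ scales a fixed proportion of the route lies in the network. Tilts at different scales are orthogonal, so the relative detour is about $\varepsilon^2+K\vartheta^2$, and the minimum of this expression has order $K^{-3/2}$. The work consists in carrying this out in a tessellation that depends on the earlier choices of the route, and in showing that no other strategy does better.

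Several of the ideas have precedents. That a hierarchy of scales can make an edge network asymptotically Euclidean was found by Radin and Sadun \cite{RS} for the deterministic pinwheel tiling. Distributing small changes of slope over all scales was used by Ganguly, Ginsburg and Nam \cite{GGN} in last passage percolation with inverse quadratic tails, where the power $3/4$ of the logarithm appears in a lower bound. Our bound in the opposite direction combines a counting argument as for greedy lattice animals \cite{CGGK} with a square function estimate of the type of Dorronsoro \cite{Dor} and Jones \cite{Jones}. The martingale approach to splitting processes is that of \cite{ST,DHT}.

\medbreak

Section \ref{sec:Prelim} introduces the model on a general surface and the local coordinates in which we work. The results are stated in Section \ref{sec:Results} and proved in Section \ref{sec:Proofs}.

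\section{Preliminaries}\label{sec:Prelim}

\subsection{Integral geometry on a surface}

Let $S$ be a smooth, compact and connected Riemannian surface without boundary, and let $d$ be its distance function. Riemannian length and area are denoted by $\len$ and $\area$. A \emph{convex polygon} is a closed topological disc $p\subset S$, bounded by finitely many geodesic arcs, such that any two interior points are joined by exactly one geodesic in the interior of $p$, and this geodesic is a shortest path in $S$. Small geodesic triangles are examples, and so are the hemispheres of $\Sp^2$. A \emph{chord} of $p$ is the closure of a maximal geodesic in its interior. Every chord divides $p$ into two convex polygons.

The chords carry the Liouville measure $\Lambda_0$, see \cite[Chapter 19]{Santalo}. If the chords crossing a smooth curve are described by the arc length parameter $\xi$ of the crossing point and by the crossing angle $\theta\in(0,\pi)$, then
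\begin{equation}\label{eq:Density}
\Lambda_0(\dint g)=\sin\theta\,\dint\theta\,\dint\xi\,,
\end{equation}
whatever the curve. This gives Crofton's formula for a piecewise smooth curve $\gamma$ in $p$,
\begin{equation}\label{eq:Crofton}
\int\#(g\cap\gamma)\,\Lambda_0(\dint g)=2\len(\gamma)\,,
\end{equation}
and Santal\'o's formula for a non-negative measurable function $F$ of a point and a direction,
\begin{equation}\label{eq:Santalo}
\int\!\!\int_g F(z,\theta_g(z))\,\len(\dint z)\,\Lambda_0(\dint g)=\int_p\int_0^\pi F(z,\theta)\,\dint\theta\,\area(\dint z)\,.
\end{equation}
Here $\theta_g(z)$ is the direction of $g$ at $z$. We write $[B]$ for the set of chords that meet a set $B$.

\subsection{Splitting tessellations and their metric}

A tessellation of $S$ is a finite covering by convex polygons with disjoint interiors, called cells. We use the same symbol for a tessellation and for the union of its cell boundaries, to which we also refer as the \emph{network}. Fix an initial tessellation $Y_0$, for instance a fine geodesic triangulation.

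\begin{definition}
The splitting tessellation process $(Y_t)_{t\geq0}$ is the Markov jump process started at $Y_0$ in which every cell, independently of the others, is divided along a chord $g$ at rate $\Lambda(\dint g)$, where $\Lambda:=\Lambda_0/(2\pi)$. The chords inserted during $(0,t]$ are the \emph{segments} of $Y_t$.
\end{definition}

The total jump rate is proportional to the sum of the perimeters of the cells. It grows by a bounded amount at each jump, so there is no explosion. If $S=\Sp^2$ and $Y_0$ is the equator, this is precisely the process of \cite{DHT}, and our segments are its maximal segments.

In the plane, let $\Lambda$ be a translation invariant measure on lines. The stationary STIT tessellation $Y_t$ driven by $\Lambda$ is the one whose trace on each convex window is generated by the same rule. It has the same distribution as $t^{-1}Y_1$, see \cite{NW}.

For $u\in S$ let $u_t$ be a point of $Y_t$ nearest to $u$. We define
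$$
d_t(u,v):=\text{the length of a shortest path in $Y_t$ from $u_t$ to $v_t$}\,.
$$
The restriction of $d_t$ to $Y_t$ is the intrinsic metric of the network.

\subsection{Windows}\label{subsec:Windows}

All estimates will be proved in one local setting. Let $W:=\{(x,y)\in\RR^2:x^2+y^2\leq4\}$, and write $|\cdot|$ for the Euclidean norm and for the length of an interval.

\begin{definition}
A \emph{window} is the disc $W$ with a smooth metric $G^2\dint x^2+\dint y^2$ such that
$$
G(x,0)=1\,,\qquad \partial_yG(x,0)=0\,,\qquad \|G-1\|_{C^3}\leq10^{-3}\,,
$$
and such that any two points are joined by exactly one geodesic in $W$. A \emph{local process} with parameter $a\geq1$ is a splitting process in a window that starts with at most $a$ convex cells and is driven by a measure $\Lambda$ on the chords of $W$ with $a^{-1}\Lambda_0\leq\Lambda\leq a\Lambda_0$.
\end{definition}

Cells of a local process may be bounded in part by $\partial W$, which does not count as network. In a window, vertical lines are geodesics, and all other geodesics solve
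\begin{equation}\label{eq:Geodesic}
y''=G\,\partial_yG+G^{-1}\partial_xG\;y'+2G^{-1}\partial_yG\;(y')^2\,.
\end{equation}
Hence the Euclidean curvature of a geodesic at $(x,y)$ is at most $|y|/100$, and its direction changes by at most $1/10$ within $W$. Riemannian lengths, areas and angles agree with the Euclidean ones up to a factor $2$.

There is $r_0>0$ with the following property. Take a geodesic arc of $S$ of length $r\leq r_0$, introduce Fermi coordinates along it, and divide all lengths by $r$, so that the arc becomes $[0,1]\times\{0\}$. Then $W$ is a window, and any two of its points are joined by a unique shortest path of $S$, which lies in $W$. Indeed, $\|G-1\|_{C^3}=O(r^2)$ uniformly in the arc, by compactness, and small coordinate discs are strongly convex. We call this the window of the arc.

Cells and their chords meet such a window in convex sets. By \eqref{eq:Density}, the trace of a cell is again divided according to Liouville measure. So the trace of $Y_t$ is a local process at time $rt/(2\pi)$, and $a$ can be taken to be the number of cells of $Y_0$.

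Statements about local processes use the following conventions. We put
$$
K:=\log t
$$
and assume that $t$ exceeds a threshold depending only on $a$. The letters $c,C$ denote positive constants that depend only on $a$ and may change from line to line. Diameters are Euclidean.

\subsection{Compensators and crossing numbers}

Let $(\cF_s)$ be the filtration of a local process, and record each division as a triple $(\tau,p,g)$ of time, cell and chord. For predictable $H\geq0$ the compensation formula for marked point processes \cite{LB} reads
\begin{equation}\label{eq:Comp}
\EE\sum_{(\tau,p,g)}H(\tau,p,g)=\EE\int_0^\infty\sum_{p\text{ cell of }Y_\tau}\int_{[p]}H(\tau,p,g)\,\Lambda(\dint g)\,\dint\tau\,.
\end{equation}
For a geodesic arc $\sigma$ in the interior of $W$ that shares no arc with $Y_0$, put $N_s(\sigma):=\#(Y_s\cap\sigma)$. The first part of the next lemma is a form of the intersection property from \cite{NW,DHT}.

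\begin{lemma}\label{lem:Crossing}
The process $N_s(\sigma)-N_0(\sigma)$ is an $(\cF_s)$-Poisson process with rate $\Lambda([\sigma])\leq2a\len(\sigma)$. If $\mu$ is a probability measure on such arcs, all of length at most $BK/s$, then
$$
\PP\Big(\int N_s(\sigma)\,\mu(\dint\sigma)>(4aB+21)K\Big)\leq t^{-20}\,.
$$
\end{lemma}
\begin{proof}
Almost every chord in $[\sigma]$ meets $\sigma$ in one point, which lies in exactly one of the current cells. So the counting process has the constant intensity $\Lambda([\sigma])$, which proves the first claim. Since $N_0(\sigma)\leq2a$, we get $\EE e^{N_s(\sigma)}\leq e^{2a+4aBK}$. Jensen's inequality gives the same bound for $\EE\exp(\int N_s\,\dint\mu)$, and Markov's inequality applies.
\end{proof}

\section{Main results}\label{sec:Results}

\subsection{The sphere and other surfaces}

Let $(Y_t)_{t\geq0}$ be the splitting tessellation process on $S$. Our first result holds for all pairs of points simultaneously.

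\begin{theorem}\label{thm:Upper}
There is a constant $C<\infty$ such that almost surely, for all sufficiently large $t$ and all $u,v\in Y_t$,
$$
d(u,v)\leq d_t(u,v)\leq\Big(1+\frac{C}{(\log t)^{3/2}}\Big)\,d(u,v)+t^{-1/40}\,.
$$
The metric spaces $(Y_t,d_t)$ converge almost surely to $(S,d)$ in the Gromov--Hausdorff sense.
\end{theorem}

In particular, the networks, regarded as abstract graphs with edge lengths, determine the surface up to isometry. The second result shows that the order of the error cannot be improved.

\begin{theorem}\label{thm:Lower}
Let $u\neq v$ be points of $S$ such that $u$ is not in the cut locus of $v$ and the shortest geodesic from $u$ to $v$ shares no arc with $Y_0$. Then there are constants $0<c\leq C<\infty$ such that almost surely, for all sufficiently large $t$,
$$
\frac{c}{(\log t)^{3/2}}\leq d_t(u,v)-d(u,v)\leq\frac{C}{(\log t)^{3/2}}\,.
$$
\end{theorem}

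For the spherical model of \cite{DHT} the hypothesis says that $u\neq\pm v$ and that $u$ and $v$ do not both lie on the equator. The lower bound cannot hold for all pairs at once, since there is no detour between two points of the same segment.

\subsection{Planar STIT tessellations}

In the plane, letting time pass is equivalent to looking at larger distances. For a stationary STIT tessellation $Y$ and $z\in\RR^2$, let $D(z)$ be the length of a shortest path in $Y$ between the points of $Y$ nearest to the origin and to $z$.

\begin{theorem}\label{thm:Plane}
Suppose that the directional distribution of $Y$ has a density that is bounded away from $0$ and $\infty$. Then almost surely $D(z)/|z|\to1$ as $|z|\to\infty$. More precisely, there are constants $0<c\leq C<\infty$ such that almost surely
$$
\limsup_{|z|\to\infty}\,(\log|z|)^{3/2}\Big(\frac{D(z)}{|z|}-1\Big)\leq C\,,
$$
and such that for each unit vector $w$, almost surely,
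$$
\liminf_{R\to\infty}\,(\log R)^{3/2}\Big(\frac{D(Rw)}{R}-1\Big)\geq c\,.
$$
\end{theorem}

So the limit shape is the Euclidean unit disc even if the tessellation is anisotropic. The comparison with the two models mentioned in the introduction is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
 & Poisson lines \cite{AK} & STIT & Poisson--Delaunay \cite{CD}\\
\hline
time constant & $1$ & $1$ & $>1$\\
\hline
detour over distance $R$ & $O(\log R)$ & $\asymp R(\log R)^{-3/2}$ & $\asymp R$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
The theorems give the order of the detour. We do not prove that the detour, multiplied by $(\log t)^{3/2}$, converges.
\end{remark}

\section{Proofs}\label{sec:Proofs}

\subsection{Proof of Theorem \ref{thm:Upper}}

We first work with a local process. The following lemma provides a crude way to connect two points, which will only be used on a tiny part of the route.

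\begin{lemma}\label{lem:Crude}
Put $A:=40a$.
\begin{itemize}
\item[(i)] Let $s\in[\sqrt t,t]$. With probability at least $1-t^{-10}$, all cells of $Y_s$ have diameter at most $AK/s$.
\item[(ii)] With probability at least $1-t^{-9}$, for all $s\in[t,2t]$, any $u,v\in Y_s$ with $|u|,|v|\leq3/2$ are joined by a path in $Y_s$ of length at most $CK(|u-v|+K/t)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $r:=AK/s$. Cover $W$ by at most $Cs^2$ sets $U$, each the intersection of $W$ with a disc of radius $cr$. By \eqref{eq:Crofton} we can choose $c$ so small that $\Lambda([U])\leq r/(8a)$.

Let $U,V$ be two of these sets that contain points at distance more than $r$. The chords crossing the geodesic between these points have measure at least $r/a$. Hence those separating $U$ from $V$ have measure at least $3r/(4a)$. Let $Z_\tau$ be the number of cells of $Y_\tau$ that meet both $U$ and $V$. Every separating chord hits such a cell, and the division lowers $Z$ by one. A division can raise $Z$ only by one, and only if the chord meets $U\cup V$. By \eqref{eq:Comp},
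$$
\frac{\dint}{\dint\tau}\,\EE Z_\tau\leq-\frac{r}{2a}\,\EE Z_\tau\,,\qquad\text{whence}\qquad\EE Z_s\leq a\,t^{-20}\,.
$$
Summation over the at most $Ct^4$ pairs $U,V$ proves (i).

(ii) Put $r:=AK/t$, and let $B$ be a disc of radius $2r$ in the interior of $W$ with centre in $r\ZZ^2$. By \eqref{eq:Crofton}, $\len(Y_{2t}\cap B)$ is at most $Cr$ times the average of $N_{2t}(g\cap B)$ over $g\in[B]$. By Lemma \ref{lem:Crossing} and (i) we may therefore assume that $\len(Y_{2t}\cap B)\leq CKr$ for all these discs, and that all cells of $Y_t$ have diameter at most $r$.

Consider the cells of $Y_s$ that meet the straight line segment from $u$ to $v$. The union of their boundaries is connected and contains $u$ and $v$. It is covered by $C(1+|u-v|/r)$ of the discs, so its total length is at most $CK(r+|u-v|)$.
\end{proof}

Next, we describe what can be gained at a single scale. Let $s\in[\sqrt t,t/2]$, let $m$ be an integer with $1\leq m\leq\sqrt K$, and put
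\begin{equation}\label{eq:Parameters}
q:=\frac mK\,,\qquad L:=\frac Ks\,,\qquad\varepsilon:=q^{3/4}\,,\qquad h:=\frac{q^{1/4}}{s}\,.
\end{equation}
Note that $L=o(\varepsilon)$, $L^2=o(h)$ and $\varepsilon/s=o(h)$ as $t\to\infty$, uniformly in $s$ and $m$.

A \emph{guide} is a function $\lambda(x)=b+\alpha(x-x_0)$ on $[x_0,x_0+3L]$, where $x_0,b,\alpha\in t^{-2}\ZZ$, $x_0\in[0,1]$ and $|b|,|\alpha|\leq1/2$. For $|\zeta|\leq h$ let $\lambda_\zeta$ be the solution of \eqref{eq:Geodesic} on this interval with initial value $b+\zeta$ and initial slope $\alpha$, and let $\sigma_\zeta$ be its graph. Then
\begin{equation}\label{eq:Guide}
|\lambda_\zeta'-\alpha|\leq CL\,,\qquad|\lambda_\zeta-\lambda-\zeta|\leq CL^2\,,\qquad\partial_\zeta\lambda_\zeta\geq\tfrac12\,.
\end{equation}
Write $\overline N_\tau(\lambda)$ for the average of $N_\tau(\sigma_\zeta)$ over $\zeta\in[-h,h]$. We call $Y_s$ \emph{regular} if its cells have diameter at most $AL$ and $\overline N_s(\lambda)\leq C_1K$ for all guides. There are at most $Ct^6$ guides. By Lemmas \ref{lem:Crossing} and \ref{lem:Crude} we can thus fix $C_1$ such that $Y_s$ is regular with probability at least $1-t^{-9}$.

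Let $J$ be an interval in the domain of a guide $\lambda$. A \emph{rail} over $J$ is the graph of a function $\varphi$, defined on a closed subinterval of the middle half of $J$, such that $|\varphi-\lambda|\leq2h$ and $\varphi-\lambda$ is $10\varepsilon$-Lipschitz. The length of this subinterval is the \emph{width} of the rail. Let $X_\tau(J)$ be the largest width of a rail over $J$ that is contained in $Y_\tau$, and put $X_\tau(J):=0$ if there is none.

\begin{lemma}\label{lem:Step}
There is $c_1\in(0,1]$ with the following property. Let $I$ be an interval in the domain of a guide, with $L\leq|I|\leq2L$, and cut it into $m$ intervals $J$ of equal length. If $Y_s$ is regular, then
$$
\sum_J\EE[X_{2s}(J)\mid\cF_s]\geq2c_1q\,|I|\,.
$$
\end{lemma}
\begin{proof}
All expectations in this proof are conditional on $\cF_s$. By Lemma \ref{lem:Crossing}, $\EE\overline N_{2s}(\lambda)\leq C_2K$ with a constant $C_2\geq1$. Put $\ell:=1/(32C_2s)$. Since $|J|\geq1/(qs)$, we have $\ell=o(|J|)$.

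Call a pair $(x,\zeta)$ \emph{clear} if the part of $\sigma_\zeta$ over $[x-2\ell,x+2\ell]$ does not meet $Y_{2s}$. Let $\pi_J$ be the proportion of clear pairs among those with $x$ in the middle quarter of $J$ and $|\zeta|\leq h$. Each point of $Y_{2s}\cap\sigma_\zeta$ spoils an $x$-interval of length $4\ell$. Therefore $\sum_J(1-\pi_J)|J|/4\leq4\ell\,\overline N_{2s}(\lambda)$, and our choice of $\ell$ gives
\begin{equation}\label{eq:Clear}
\sum_J\EE\pi_J\geq m/2\,.
\end{equation}

Fix $J$ and let $T:=\inf\{\tau\geq s:X_\tau(J)\geq\ell\}$. Suppose that $s\leq\tau<T$ and $\tau\leq2s$, and let $(x,\zeta)$ be one of the clear pairs counted by $\pi_J$. The arc of $\sigma_\zeta$ over $[x-2\ell,x+2\ell]$ lies in the interior of a cell $p$ of $Y_\tau$. We claim that
\begin{equation}\label{eq:Band}
\{(\xi,y):|\xi-x|\leq\ell,\ |y-\lambda_\zeta(\xi)|\leq\varepsilon\ell\}\subset p\,.
\end{equation}

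To see this, let $\psi(\xi)>0$ be the height of the upper boundary of $p$ above $\sigma_\zeta$, for $|\xi-x|\leq\ell$. By convexity, the geodesic carrying a side of $p$ does not meet the arc. In particular no side over this interval is vertical, and $\psi$ is continuous. Where $\psi(\xi)\leq\ell/10$, the side must have slope at most $2$ in absolute value, since otherwise its geodesic would cross the arc. That geodesic stays above the arc over $[\xi-\ell,\xi+\ell]$, so Taylor's formula yields
$$
|\psi'(\xi)|\leq\psi(\xi)/\ell+C\ell\,.
$$
If $\psi\leq\varepsilon\ell$ at some point, then Gronwall's inequality gives $\psi\leq8\varepsilon\ell$ and $|\psi'|\leq9\varepsilon$ on all of $[x-\ell,x+\ell]$. By \eqref{eq:Guide}, the upper boundary of $p$ then contains a rail of width $2\ell$, contrary to $\tau<T$. The same argument applies to the lower boundary, and \eqref{eq:Band} follows.

Let $\Omega$ be the set of all $(z,\theta)$ such that $z=(x,\lambda_\zeta(x))$ for one of these clear pairs, and the slope of the direction $\theta$ differs from $\lambda_\zeta'(x)$ by at most $\varepsilon/2$. By \eqref{eq:Guide} and \eqref{eq:Parameters}, its measure with respect to $\area(\dint z)\,\dint\theta$ is at least
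$$
c\,\varepsilon h|J|\,\pi_J\geq c\,\pi_J/s^2\,.
$$
For a cell $p$ of $Y_\tau$ and a chord $g$, let $w(p,g)$ be the largest width of a rail over $J$ contained in $g\cap p$, or $0$ if there is none. Let $E(p,g)$ be the set of $z\in g\cap p$ with $(z,\theta_g(z))\in\Omega$. If $E(p,g)$ is not empty, then $w(p,g)\geq2\ell$ by \eqref{eq:Band}. Moreover, the arc of $g$ between any two points of $E(p,g)$ is a rail, because it deviates from a straight line by at most $CL^2$ and its slope varies by at most $CL$. Hence $\len E(p,g)\leq Cw(p,g)\mathbf 1(w(p,g)\geq\ell)$, and \eqref{eq:Santalo} shows that
$$
\sum_p\int_{[p]}w(p,g)\,\mathbf 1(w(p,g)\geq\ell)\,\Lambda(\dint g)\geq c\,\pi_J/s^2\,.
$$

Now apply \eqref{eq:Comp} to $H(\tau,p,g)=w(p,g)\mathbf 1(w(p,g)\geq\ell,\ s<\tau\leq\min\{T,2s\})$. At most one division contributes to the sum, and it contributes at most $X_{2s}(J)$. Thus
$$
\EE X_{2s}(J)\geq\frac cs\,\EE[\pi_J\mathbf 1(T>2s)]\,.
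$$
Since also $\EE X_{2s}(J)\geq\ell\,\PP(T\leq2s)$, we obtain $\EE X_{2s}(J)\geq c\,\EE\pi_J/s$. The lemma follows from \eqref{eq:Clear} and $m/s=qL\geq q|I|/2$.
\end{proof}

\begin{proposition}\label{prop:Upper}
For a local process the following holds with probability at least $1-t^{-1/3}$. Any points $u,v\in Y_t$ within distance $K^{-3}$ of $(0,0)$ and $(1,0)$, respectively, are joined by a path in $Y_t$ of length at most $1+CK^{-3/2}$.
\end{proposition}
\begin{proof}
We construct a Lipschitz function $f$ on $[0,1]$ with $f(0)=f(1)=0$, together with finitely many non-overlapping intervals called \emph{gaps}. On each gap $f$ is affine, and outside the gaps its graph lies in the network. Let $\Gamma$ be the total length of the gaps. We start with $s=\sqrt t$, with $f=0$ and with the single gap $[0,1]$.

\smallskip
\emph{One step.} Suppose that $f$ and the gaps are $\cF_s$-measurable, that all gaps have length at least $L=K/s$, and that $|f|,|f'|\leq1/4$ on the gaps. Given $m$, use the notation \eqref{eq:Parameters}. Cut the gaps into intervals $I$ with $L\leq|I|\leq2L$. For each $I$ choose a guide $\lambda$ whose domain contains $I$ and which satisfies $|f-\lambda|\leq h$ and $|f'-\lambda'|\leq\varepsilon$ on $I$. Then cut $I$ into $m$ equal intervals $J$.

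If $X_{2s}(J)=0$, declare $J$ to be a gap. Otherwise choose a widest rail over $J$ in $Y_{2s}$. Let the new function follow this rail, keep its old values at the endpoints of $J$, and be affine on the two remaining parts of $J$. These two parts become gaps. All new gaps have length at least $|J|/4\geq K/(4ms)$, so the next step can start at time $4ms$.

In this step $f$ changes by at most $3h$, and its slope on the gaps changes by at most $12h/|J|\leq12q^{5/4}$. The change vanishes at the endpoints of $J$, and the old function is affine on $J$. So $\int_J(f')^2$ increases exactly by the integral of the squared derivative of the change. This is at most
\begin{equation}\label{eq:Energy}
121\,\varepsilon^2X_{2s}(J)+72\,\frac{h^2}{|J|}\leq121\,q^{3/2}X_{2s}(J)+72\,q^{5/2}|J|\,.
\end{equation}

The step lowers $\Gamma$ by $X:=\sum_JX_{2s}(J)$. Suppose that $Y_s$ is regular. Then $\EE[X\mid\cF_s]\geq2c_1q\Gamma$ by Lemma \ref{lem:Step}. The variable $X_{2s}(J)$ is at most $|J|$ and depends only on the evolution of those cells of $Y_s$ that meet the vertical strip over $J$. Two such variables are therefore conditionally independent if their intervals are more than $AL$ apart. Hence the conditional variance of $X$ is at most $CL$. If $\Gamma\geq K^{-3}$, Chebyshev's inequality gives
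\begin{equation}\label{eq:Chebyshev}
\PP(X<c_1q\Gamma\mid\cF_s)\leq CK^9t^{-1/2}\,.
\end{equation}

\smallskip
\emph{The schedule.} We carry out stages $i=1,\ldots,\lfloor3\log K\rfloor$. Stage $i$ consists of $n_i$ steps with $m=m_i$, where
$$
m_i:=m_0i^2\,,\qquad q_i:=m_i/K\,,\qquad n_i:=\lceil1/(c_1q_i)\rceil\,.
$$
The integer constant $m_0$ is chosen so large that
$$
\sum_in_i\log(4m_i)\leq\frac{2K}{c_1}\sum_{i\geq1}\frac{\log(4m_0i^2)}{m_0i^2}\leq\frac K4\,.
$$
Then there are at most $K$ steps, and $s\leq t^{3/4}$ throughout. For large $t$ we have $m_i\leq\sqrt K$. At all times $|f|\leq4t^{-1/2}$, and the slopes on the gaps are at most $\sum_i12n_iq_i^{5/4}\leq CK^{-1/8}\log K$. So all steps are well defined.

With probability at least $1-t^{-1/3}$, the tessellation is regular at the start of every step, the exceptional event in \eqref{eq:Chebyshev} never occurs, and Lemma \ref{lem:Crude} (ii) applies. In that case each step multiplies $\Gamma$ by at most $1-c_1q$, unless $\Gamma<K^{-3}$ already. Thus $\Gamma\leq e^{-i}$ after stage $i$, and $\Gamma\leq eK^{-3}$ at the end. The rails chosen in stage $i$ have total width at most $e^{1-i}$. By \eqref{eq:Energy} the final function satisfies
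$$
\int_0^1(f')^2\leq\sum_i\big(121\,q_i^{3/2}+72\,n_iq_i^{5/2}\big)e^{1-i}\leq CK^{-3/2}\sum_{i\geq1}i^3e^{-i}\,.
$$
Since $G(x,y)\leq1+y^2$ and $f(0)=0$, the length of its graph is
$$
\int_0^1\sqrt{G^2+(f')^2}\leq1+C\int_0^1\big(f^2+(f')^2\big)\leq1+CK^{-3/2}\,.
$$

Finally, merge adjacent gaps and bridge each of the resulting intervals by a path from Lemma \ref{lem:Crude} (ii), using $u$ and $v$ as the outer endpoints of the first and the last one. Every gap has length at least $K/t$. So the bridges have total length at most $CK(\Gamma+K^{-3})\leq CK^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Upper}]
Constants may now depend on $S$ and $Y_0$. Let $t$ run through the powers of $2$. Choose finitely many windows of arcs of length $r_0$ whose unit discs cover $S$. By Lemma \ref{lem:Crude} and the Borel--Cantelli lemma, almost surely for all large such $t$,
\begin{equation}\label{eq:Dense}
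\sup_{u\in S}d(u,u_t)\leq CK/t\,,
\end{equation}
and
\begin{equation}\label{eq:Near}
d_s(u,v)\leq CK\big(d(u,v)+K/t\big)\qquad\text{for }s\in[t,2t],\ u,v\in Y_s,\ d(u,v)\leq r_0/10\,.
\end{equation}

Choose a maximal $t^{-1/30}$-separated subset of $S$. It contains at most $Ct^{2/15}$ pairs. For each pair $u',v'$ of distinct points at distance $r\leq r_0$, apply Proposition \ref{prop:Upper} in the window of the arc between them. The local time is $rt/(2\pi)\geq t^{0.96}$, so the total probability of failure is at most $Ct^{2/15-0.32}$, which is summable. Using \eqref{eq:Dense}, we find that almost surely, for all large $t$ and all these pairs,
$$
d_t(u',v')\leq(1+CK^{-3/2})\,d(u',v')\,.
$$

Now let $s\in[t,2t]$ and $u,v\in Y_s$. Cut a shortest geodesic from $u$ to $v$ into a bounded number of arcs of length at most $r_0/2$, and move their endpoints to nearest points of the separated set. Concatenate the corresponding paths in $Y_t\subset Y_s$, and attach $u$ and $v$ by means of \eqref{eq:Near}. This gives
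$$
d_s(u,v)\leq(1+CK^{-3/2})\,d(u,v)+CKt^{-1/30}\,,
$$
which implies the asserted inequality at time $s$. Together with \eqref{eq:Dense} it also implies the Gromov--Hausdorff convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lower}}

We return to a local process. The plan is to show that a very flat graph cannot spend much of its length in the network, while a path with a small detour would produce such a graph.

For $\varepsilon\in(0,1)$ let $\cL_\varepsilon$ be the set of $\varepsilon$-Lipschitz functions $f:[0,1]\to[-\varepsilon,\varepsilon]$. A finite family of disjoint open intervals $I_j\subset[0,1]$ is \emph{covered} for $f$ if there are pairwise distinct segments $e_j$ of $Y_t$ such that the graph of $f$ over $I_j$ lies in $e_j$. Let $\cov_t(f)$ be the supremum of $\sum_j|I_j|$ over all covered families.

\begin{proposition}\label{prop:Flat}
There is $\beta>0$ such that, for $\varepsilon=\beta K^{-3/4}$,
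$$
\PP\Big(\sup_{f\in\cL_\varepsilon}\cov_t(f)\geq\tfrac15\Big)\leq K^{-4/3}\,.
$$
\end{proposition}

We need two lemmas. The first one says that segments along a flat graph are at most as frequent as in a Poisson model. Its proof uses a Mecke-type formula, compare \cite{NNTW,HT26}.

Fix disjoint open intervals $I_1,\ldots,I_N\subset[0,1]$ of the same length $\ell$. Call a tuple $(g_1,\ldots,g_N)$ of chords of $W$ \emph{aligned} if there is $f\in\cL_\varepsilon$ such that, for every $j$, the part $\sigma_j$ of $g_j$ over $I_j$ is the graph of $f$ over $I_j$.

\begin{lemma}\label{lem:Correlation}
Let $B$ be a measurable set of aligned tuples. The probability that $Y_t$ has distinct segments $e_1,\ldots,e_N$ with $\sigma_j\subset e_j\subset g_j$ for some $(g_1,\ldots,g_N)\in B$ is at most
$$
(C\varrho)^N\Lambda^{\otimes N}(B)\,,\qquad\text{where }\varrho:=\min\{1/\ell,t\}\,.
$$
\end{lemma}
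\begin{proof}
We bound the expected number of such tuples of segments that are born in the order $e_1,\ldots,e_N$. Applying \eqref{eq:Comp} and the Markov property $N$ times, and then Fubini's theorem, we see that it equals
$$
\int_B\ \int_{0<s_1<\ldots<s_N<t}P(\mathbf g,\mathbf s)\,\dint\mathbf s\ \Lambda^{\otimes N}(\dint\mathbf g)\,.
$$
Here $P(\mathbf g,\mathbf s)$ is the success probability of the following experiment. The process runs as usual between the times $s_j$. At time $s_j$ the experiment fails if $\sigma_j$ meets the network. Otherwise the cell containing $\sigma_j$ is divided along $g_j$.

Put $s_0:=0$. For success it is necessary that no segment born during $(s_{j-1},s_j)$ meets $\Sigma_j:=\sigma_j\cup\ldots\cup\sigma_N$. As long as $\Sigma_j$ is disjoint from the network, such segments appear at rate
$$
\sum_p\Lambda([p\cap\Sigma_j])\geq\Lambda([\Sigma_j])\geq c\,\ell\,(N-j+1)\,.
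$$
For the last inequality, consider the chords that cross $\Sigma_j$ at an angle of at most $\pi/8$ to the vertical. They stay within an angle $\pi/4$ of the vertical, so they meet the graph of $f$ only once, and \eqref{eq:Density} applies. It follows that
$$
P(\mathbf g,\mathbf s)\leq\prod_{j=1}^Ne^{-c\ell(N-j+1)(s_j-s_{j-1})}=e^{-c\ell(s_1+\ldots+s_N)}\,.
$$
The inner integral is therefore at most $(C\varrho)^N/N!$. Summing over the $N!$ orders of birth proves the lemma.
\end{proof}

We shall combine this with a consequence of \eqref{eq:Density}: the chords that cross a given vertical line segment of length $H$ with slope in $[-\varepsilon,\varepsilon]$ have measure at most
\begin{equation}\label{eq:Gate}
C\varepsilon H\,.
\end{equation}

The second lemma says that a flat function cannot bend much at many scales. It is an elementary case of the estimates in \cite{Dor,Jones}. For $i\geq0$ put $x_j:=j2^{-i}$. Let $D_j$ be the largest deviation of $f$ on $[x_j,x_{j+1}]$ from its affine interpolation between the endpoints, and define
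$$
\omega_i(f):=\sum_{j=0}^{2^i-1}D_j+\sum_{j=1}^{2^i-1}|f(x_{j+1})-2f(x_j)+f(x_{j-1})|\,.
$$

\begin{lemma}\label{lem:Square}
Every $f\in\cL_\varepsilon$ satisfies $\sum_{i\geq0}\omega_i(f)^2\leq C\varepsilon^2$.
\end{lemma}
\begin{proof}
Write $f$ as an affine function plus its Faber--Schauder series $\sum_Jc_J\phi_J$. Here $J$ runs through the dyadic intervals and $\phi_J$ is the tent of height $1$ over $J$. Put $a_l^2:=2^l\sum_{|J|=2^{-l}}c_J^2$. The derivatives of the tents are orthogonal, so $4\sum_la_l^2\leq\int_0^1(f')^2\leq\varepsilon^2$.

The tents of a level $l\geq i$ vanish at the points $x_j$ and have disjoint supports. By the Cauchy--Schwarz inequality they contribute at most $2^{i/2}(\sum_{|J|=2^{-l}}c_J^2)^{1/2}=2^{(i-l)/2}a_l$ to the first sum in $\omega_i(f)$. The tents of a level $l<i$ are affine between the points $x_j$. They contribute at most $8\cdot2^{l-i}\sum_{|J|=2^{-l}}|c_J|\leq8\cdot2^{l-i}a_l$ to the second sum. Hence $\omega_i(f)\leq8\sum_l2^{-|i-l|/2}a_l$, and Young's inequality finishes the proof.
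\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Flat}]
Let $\beta\in(0,1)$. The constants below do not depend on $\beta$. For $k\geq0$ write $\ell=2^{-k}$, and let $\nu_k(f)$ be the largest size of a covered family of dyadic intervals of length $\ell$. Every interval contains a dyadic one of at least a quarter of its length, so
\begin{equation}\label{eq:Dyadic}
\cov_t(f)\leq4\sum_{k\geq0}2^{-k}\nu_k(f)\,.
\end{equation}
Let $M$ be the power of $2$ with $K/\beta\leq M<2K/\beta$.

\smallskip
\emph{The scales $\ell>1/M$ and $\ell<1/t$.} Put $\nu_k^*:=\sup_{f\in\cL_\varepsilon}\nu_k(f)$. There are at most $\ell^{-N}/N!$ choices of $N$ dyadic intervals of length $\ell$. Let $\xi_1<\ldots<\xi_N$ be their left endpoints. In an aligned tuple, the height of $g_1$ at $\xi_1$ is at most $\varepsilon$ in absolute value. The height of $g_j$ at $\xi_j$ differs from that of $g_{j-1}$ at $\xi_{j-1}$ by at most $\varepsilon(\xi_j-\xi_{j-1})$. By \eqref{eq:Gate}, the aligned tuples have measure at most
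$$
(C\varepsilon^2)^N\prod_{j=2}^N(\xi_j-\xi_{j-1})\leq(C\varepsilon^2/N)^N\,.
$$
Lemma \ref{lem:Correlation} gives $\PP(\nu_k^*\geq N)\leq(w/N^2)^N$ with $w:=C\varepsilon^2\varrho/\ell$. Treating $N\leq2\sqrt w$ and $N>2\sqrt w$ separately, we get $\EE(\nu_k^*)^2\leq Cw$. So the $L^2$-norm of $\ell\nu_k^*$ is at most $C\varepsilon\min\{1,\sqrt{t\ell}\}$. The sum of $\ell\nu_k^*$ over the present scales thus has $L^2$-norm at most $C\varepsilon\log M$. It is at most $\beta$ outside an event of probability $CK^{-3/2}(\log M)^2$.

\smallskip
\emph{The scales $1/t\leq\ell\leq1/M$.} There are at most $2K$ of these. Fix one, and put
$$
n=2^i:=\frac1{M\ell}\,,\qquad x_j:=\frac jn\,,\qquad\eta:=\frac{\ell}{\varepsilon M}\,.
$$
The \emph{code} of $f\in\cL_\varepsilon$ consists of the integers $z_j:=\lfloor f(x_j)/\eta\rfloor$ for $0\leq j\leq n$ and $b_j:=\lceil D_j/\eta\rceil+1$ for $0\leq j<n$. On $[x_j,x_{j+1}]$ the function $f$ is within $b_j\eta$ of an affine function that is determined by the code. The \emph{size} of the code is
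$$
Q:=\sum_{j=0}^{n-1}b_j+\sum_{j=1}^{n-1}|z_{j+1}-2z_j+z_{j-1}|\,,\qquad\text{so that}\qquad n\leq Q\leq4n+\frac{\omega_i(f)}{\eta}\,.
$$

Since $\varepsilon/\eta=\varepsilon^2M^2n\leq4\sqrt K\,n$, there are at most $100Kn^2$ possibilities for $(z_0,z_1)$. The rest of the code is determined by the $b_j$ and the second differences. For given size $Q$ these can be chosen in at most $2^n2^{Q+2n}$ ways. Hence there are at most $100K\cdot64^Q$ codes of size $Q$.

Fix such a code. Each interval $[x_j,x_{j+1}]$ contains $M$ dyadic intervals of length $\ell$. At the left endpoint of each of them, the graph of $f$ passes through a prescribed vertical line segment of length $2b_j\eta$. We apply Lemma \ref{lem:Correlation} and \eqref{eq:Gate}, and sum over all sets of $N$ dyadic intervals. This shows that the probability that $\nu_k(f)\geq N$ for some $f$ with this code is at most
$$
\frac1{N!}\Big(\sum_{j=0}^{n-1}M\,\frac{C\varepsilon b_j\eta}{\ell}\Big)^N\leq\frac{(C_3Q)^N}{N!}\,.
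$$
For $N:=\lceil(e^2C_3+5)Q+4\log K\rceil$ this is at most $e^{-N}\leq e^{-5Q}K^{-4}$.

Now sum over all codes and scales. Outside an event of probability $CK^{-2}$ we have, for all $f\in\cL_\varepsilon$ and all the present scales,
$$
\ell\,\nu_k(f)\leq C\ell\Big(n+\frac{\omega_i(f)}\eta+\log K\Big)=C\Big(\frac1M+\varepsilon M\,\omega_i(f)+\ell\log K\Big)\,.
$$
Different scales have different values of $i$. By Lemma \ref{lem:Square} and the Cauchy--Schwarz inequality, the sum over these scales is at most
$$
C\Big(\frac KM+\varepsilon^2M\sqrt K+\frac{\log K}M\Big)\leq C\beta\,.
$$

By \eqref{eq:Dyadic}, $\sup_f\cov_t(f)\leq C\beta$ outside the two exceptional events. We fix $\beta$ such that $C\beta<1/5$. For large $t$ the exceptional probability is then at most $K^{-4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
The upper bound follows from Theorem \ref{thm:Upper} and \eqref{eq:Dense}. For the lower bound, put $\Phi:=d(\,\cdot\,,v)$. By assumption $\Phi$ is smooth near $u$. Take the window of an initial arc, of small but fixed length $r$, of the geodesic from $u$ to $v$. Let $V(z)$ be the Euclidean unit vector in the direction of $-\nabla\Phi(z)$. On the horizontal axis $V$ equals $\mathbf e:=(1,0)$. If $r$ is small enough, then $v$ lies outside the window and
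\begin{equation}\label{eq:Field}
|V(x,y)-\mathbf e|\leq|y|\qquad\text{on }W\,.
\end{equation}

The bound in Proposition \ref{prop:Flat} is summable along the powers of $2$, and $\cov_t$ increases with $t$. Hence almost surely, for all large $t$,
\begin{equation}\label{eq:NoFlat}
\cov_t(f)<\tfrac15\qquad\text{for all }f\in\cL_\varepsilon\,,\quad\varepsilon:=\tfrac12\beta(\log t)^{-3/4}\,,
\end{equation}
where $\cov_t$ now refers to the trace of $Y_t$ on the window. Put $\delta:=c_2(\log t)^{-3/2}$ with a small constant $c_2$, and suppose that $d_t(u,v)\leq d(u,v)+r\delta$ for some large $t$. We derive a contradiction to \eqref{eq:NoFlat}.

\smallskip
\emph{The path is almost horizontal on average.} Take a shortest path in $Y_t$ from $u_t$ to $v_t$. Let $\gamma=(\gamma_1,\gamma_2):[0,1]\to W$ be its initial part, parametrized by Euclidean arc length in the window. By \eqref{eq:Dense}, $|\gamma(0)|\leq\delta$. Since $\Phi$ is $1$-Lipschitz, we have, with lengths measured in $S$,
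$$
\len(\gamma)-\Phi(\gamma(0))+\Phi(\gamma(1))\leq r\delta+d(u,u_t)+d(v,v_t)\leq2r\delta\,.
$$
The left-hand side is the integral along $\gamma$ of $1-\cos\theta$, where $\theta$ is the Riemannian angle between $\gamma'$ and $V$. Thus $\int_0^1|\gamma'-V(\gamma)|^2\leq C\delta$. Now \eqref{eq:Field} and Gronwall's inequality give
\begin{equation}\label{eq:Average}
\max|\gamma_2|\leq C\sqrt\delta\qquad\text{and}\qquad\int_0^1|\gamma'-\mathbf e|^2\leq C_4\delta\,.
\end{equation}

\smallskip
\emph{A flat graph.} Divide $[0,1]$ into \emph{pieces}, the maximal intervals on which $\gamma$ runs along one segment or along one side of $Y_0$. Different pieces cannot lie in the same segment, because between two of its points in $W$ the segment is the unique shortest path.

Call a piece $P$ \emph{bad} if $\int_J|\gamma'-\mathbf e|^2>8C_4\delta|J|$ for some interval $J$ with $P\subset J\subset[0,1]$, and \emph{good} otherwise. Choose such a $J$ for each bad piece, and pass to a subfamily with the same union that covers no point more than twice. By \eqref{eq:Average} the bad pieces have total length at most $1/4$.

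Let $\xi$ be in the middle third of a good piece $P$. Then, for all $\xi'\in[0,1]$,
\begin{equation}\label{eq:Cone}
|\gamma(\xi')-\gamma(\xi)-(\xi'-\xi)\mathbf e|\leq C\sqrt\delta\,|\xi'-\xi|\,.
\end{equation}
Indeed, if $\xi'\notin P$, then the smallest interval containing $P$ and $\xi'$ has length at most $3|\xi'-\xi|$, and the Cauchy--Schwarz inequality applies. On $P$ itself, $|\gamma'-\mathbf e|\leq\sqrt{8C_4\delta}$ at some point. The curvature of $\gamma$ on $P$ is at most $|\gamma_2|/100\leq C\sqrt\delta$, so $|\gamma'-\mathbf e|\leq C\sqrt\delta$ on all of $P$.

By \eqref{eq:Average} and \eqref{eq:Cone}, the images of the middle thirds of the good pieces lie on the graph of a function whose absolute value and Lipschitz constant are at most $C\sqrt\delta$. Extend this function to $\RR$ with the same bounds, and let $f$ be its restriction to $[0,1]$. If $c_2$ is small, then $f\in\cL_\varepsilon$. The projections of these images are disjoint intervals, and their parts in $[0,1]$ have total length at least $1/4-C\sqrt\delta\geq1/5$.

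It remains to exclude that one of these parts comes from a side of $Y_0$. No side shares an arc with $[0,1]\times\{0\}$, by assumption. A side that is not contained in the horizontal axis is nowhere tangent to it. By compactness, for large $t$ it has no point at which both height and slope lie in $[-\varepsilon,\varepsilon]$. So all the parts come from distinct segments and $\cov_t(f)\geq1/5$, which contradicts \eqref{eq:NoFlat}. Therefore $d_t(u,v)-d(u,v)\geq c_2r(\log t)^{-3/2}$ for all large $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Plane}}

Write $Y=Y_1$. The assumption means that $a^{-1}\Lambda_0\leq\Lambda\leq a\Lambda_0$ for some $a$, and this property is preserved by rotations. For every line segment of length $r$, the trace of $Y$ on its window is therefore a local process at time $r$, with $G=1$ and a single initial cell.

Let $t$ run through the powers of $2$. The tessellation $t^{-1}Y$ has the distribution of $Y_t$. The Borel--Cantelli arguments in the proof of Theorem \ref{thm:Upper}, used only for $s=t$, involve nothing but these distributions. We apply them with $S$ replaced by the disc of radius $3$ and with $r_0=1$. They show that almost surely, for all large $t$ and all $z$ with $t\leq|z|\leq2t$, the distance from $z$ to $Y$ is at most $C\log t$ and
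$$
|z|-C\log t\leq D(z)\leq\big(1+C(\log t)^{-3/2}\big)|z|+Ct^{39/40}\,.
$$
This proves the first two assertions.

For the last one, use the window of the line segment from the origin to $tw$. By Proposition \ref{prop:Flat} and the Borel--Cantelli lemma, \eqref{eq:NoFlat} holds in this window almost surely for all large $t$. If $10t\leq R\leq20t$, then the point $Rw$ lies on the horizontal axis with abscissa at least $10$, and so \eqref{eq:Field} is satisfied. The rest of the proof of Theorem \ref{thm:Lower} is deterministic. With $r=t$ it yields $D(Rw)-R\geq c_2t(\log t)^{-3/2}$ for all these $R$, where $c_2$ depends only on $a$. \hfill$\Box$

\end{document}
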